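# Sharp dimension bounds for constructible polygraphs, and the universality of four-dimensional pasting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadzihasanovic proved that the realisation of a constructible polygraph is a polygraph, conditionally on a conjecture. We determine the dimensions in which the conclusion holds. It holds up to dimension 4. It fails in dimension 5, where a modified realisation repairs it. From dimension 6 on, no repair is possible. The proofs rest on a universality theorem: the orders in which the 4-cells of a complex can be composed may be prescribed by an arbitrary subgraph of a cube. We deduce that Chanavat's stricter 4-categories are not finitely axiomatisable. We also prove that recognising rewritable submolecules in dimension 4 is NP-complete, answering a question of Hadzihasanovic and Kessler.

## 1. Introduction

### 1.1 Previous results

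Hadzihasanovic [H] calls a constructible directed complex $K$ *freely generating* if the ω-category $(\mathrm{Mol}\,K)^*$ generated by its molecules is a polygraph on its atoms. He proves that the realisation $X_\omega$ of a constructible polygraph $X$ is a polygraph when all cell shapes of $X$ are freely generating [H, Theorem 6.9]. He conjectures that every constructible directed complex is freely generating [H, Conjecture 6.6].

Later work uses the larger class of *regular* directed complexes, and the ω-category $\mathrm{Mol}/K$ whose cells are morphisms from molecules to $K$. The best results I know are the following.

* If $K$ has frame-acyclic molecules, then $\mathrm{Mol}/K$ is a polygraph. Frame-acyclicity is equivalent to Steiner's splitness [S], and always holds in dimension at most 3 [HK24, H24].
* Chanavat [C26] extends this to presheaves and to $(\infty,n)$-categories. She also identifies directed complexes with Henry's regular polygraphs up to dimension 3.
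* There is a 4-dimensional regular $K$ for which $\mathrm{Mol}/K$ is not a polygraph [H24, Chapter 8]. Chanavat [C25] therefore introduces *stricter* $n$-categories, which satisfy the missing equations. They coincide with strict $n$-categories for $n\le3$, but not for $n=4$.
* Subdiagram matching takes polynomial time up to dimension 3. Hadzihasanovic and Kessler [HK23] ask whether it is feasible or NP-complete in higher dimensions.

### 1.2 New results

A *model* of a constructible polygraph $X$ is a polygraph whose generators are the cells of $X$, subject to one condition. For every cell $x$ of shape $A$, every $k<\dim A$ and every sign $\alpha$, the $k$-generators occurring in $\partial_k^\alpha x$, counted with multiplicity, are the faces of $x$ indexed by $\Delta_k^\alpha A$. Models of regular directed complexes are defined in the same way. Thus a model must have the right cells in each boundary, but may compose them in any way.

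**Theorem A.**

1. If $X$ is a constructible polygraph of dimension at most 4, then $X_\omega$ is a polygraph and a model of $X$.
2. Some constructible 4-molecule is not freely generating. For some constructible 5-atom $A$, the ω-category $A_\omega$ admits no polygraph structure.
3. Every constructible polygraph of dimension at most 5 has a model, and the models can be chosen functorially.
4. Some constructible 6-atom has no model.

Part 1 follows quickly from known results. Part 2 refutes [H, Conjecture 6.6], and is the constructible form of the failure known for regular complexes. Part 4 is an obstruction of a new kind, since it applies to every choice of realisation.

A *term* is a well-formed expression built with $\#_0,\dots,\#_3$ from 4-dimensional generators, called *letters*, and cells of dimension at most 3, called *constants*. Its *word* is the list of its letters from left to right. For $\dim K\le4$, let $F(K)$ be the polygraph obtained from $\mathrm{Mol}/K_{\le3}$ by freely attaching the 4-atoms. It is a model of $K$. The functor $F(K)\to\mathrm{Mol}/K$ is surjective, and bijective in dimensions at most 3.

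**Theorem B (universality).** Let $n\ge2$, and let $\Gamma$ be any subgraph of the directed cube graph on $\{0,1\}^n$. There is a 4-dimensional constructible directed complex $P$, with 4-dimensional elements $x_1,\dots,x_n$ and a constructible 3-molecule $M_s\subseteq P$ for each vertex $s$ of $\Gamma$, such that:

1. The words of terms with input $M_s$ are exactly the words $x_{i_1}\cdots x_{i_r}$ where $i_1,\dots,i_r$ are the directions along a path in $\Gamma$ from $s$.
2. The terms can be chosen so that paths with the same endpoints give the same molecule.
3. Terms with input $M_s$ and different words give different cells of $F(P)$.

For example, a molecule with $n$ four-dimensional cells can have $n!$ distinct composites in a strict 4-category.

Let $K$ be a finite regular directed complex of dimension at most 4. A strict 4-category $C$ satisfies the *pasting law of $K$* if every functor $F(K)\to C$ factors through $\mathrm{Mol}/K$.

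**Theorem C.** For every $n\ge2$ there is a strict 4-category that satisfies the pasting laws of all $K$ with fewer than $n$ four-dimensional elements, but fails the law of a constructible complex with exactly $n$. Consequently, stricter 4-categories have no finite first-order axiomatisation.

**Theorem D.** The following problems are NP-complete.

1. Given a 4-dimensional regular directed complex, decide whether it is a molecule.
2. Given 4-dimensional molecules $V\subseteq U$ with $V$ round, decide whether $V$ is a submolecule of $U$.

Both remain NP-hard for constructible inputs. In particular, subdiagram matching in dimension 4 is NP-hard.

The underlying mechanism, two rewrites that cannot be performed in parallel, comes from the examples of Steiner [S, §8], Forest and Mimram [FM], and Hadzihasanovic [H24]. Our construction also borrows the language of heaps of pieces [V] and of Petri nets.

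## 2. Preliminaries

### 2.1 Constructible molecules

We use the notation of [H]. A *constructible $k$-molecule* is a point if $k=0$. For $k>0$ it is a pure $k$-dimensional $U$ whose boundaries $\partial^\pm U$ are constructible $(k-1)$-molecules, and which either is an atom or *splits* into smaller constructible $k$-molecules $U_1,U_2$. Splitting means that $U=U_1\cup U_2$, that $U_1\cap U_2=\partial^+U_1\cap\partial^-U_2$ is a constructible $(k-1)$-molecule, and that
$$U_1\cap U_2\sqsubseteq\partial^+U_1,\quad U_1\cap U_2\sqsubseteq\partial^-U_2,\quad \partial^-U_1\sqsubseteq\partial^-U,\quad \partial^+U_2\sqsubseteq\partial^+U .$$
The order $\sqsubseteq$ is generated by $U_1,U_2\sqsubseteq U$. A tree of successive splittings is a *merger tree*.

We use the following facts.

* **(F1)** Constructible directed complexes are closed under pushouts of inclusions. Constructible $k$-molecules $U,V$ with isomorphic input and output boundaries determine a constructible atom $U\Rightarrow V$ [H, 2.26, 3.19]. We write $\langle U\rangle$ for $\partial^-U\Rightarrow\partial^+U$.
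* **(F2)** For constructible $U$, the molecules $\partial^-U$ and $\partial^+U$ have the same boundaries and meet exactly there. If $V\sqsubseteq U$, and $V'$ is constructible with the same boundaries as $V$, then the substitution $U[V'/V]$ is constructible and $V'\sqsubseteq U[V'/V]$ [H, 3.14, 3.4].
* **(F3)** Constructible molecules are round molecules, and $\sqsubseteq$ implies the submolecule relation. If $U$ is a constructible $k$-molecule and $T$ is a constructible $(k+1)$-atom with $U\cap T=\partial^-T\sqsubseteq U$, then $U\cup T$ is a molecule [H, 3.14, 5.17, 5.18].

**Lemma 2.1 (stacking).** Let $U,V$ be constructible $k$-molecules in a constructible directed complex, with $U\cap V=\partial^-V\sqsubseteq\partial^+U$. Then $W=U\cup V$ is constructible, $U,V\sqsubseteq W$, and
$$\partial^-W=\partial^-U,\qquad \partial^+W=(\partial^+U)[\partial^+V/\partial^-V].$$

*Proof.* We have $\Delta^-W=\Delta^-U$ and $\Delta^+W=(\Delta^+U\setminus\Delta^-V)\cup\Delta^+V$. By (F2), $\partial^+V$ meets $U$ exactly in its boundary, which gives the two formulas. By (F2) again, $\partial^+W$ is constructible and $\partial^+V\sqsubseteq\partial^+W$. The other splitting conditions are immediate. ∎

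### 2.2 Weights and terms

Let $C$ be $\mathrm{Mol}/K$ or a model of $K$. Every cell of dimension at most $k$ is a composite of generators (atoms, in the case of $\mathrm{Mol}/K$) of dimension at most $k$. Such a cell $u$ has a *weight* $[u]_k\in\mathbb N K_k$, which counts its $k$-dimensional generators. Weight is additive under $\#_j$ for $j<k$.

For any cell $u$, put $u_k^\alpha=[\partial_k^\alpha u]_k$. If $x$ is a generator and $k<\dim x$, then $x_k^\alpha$ is the sum of the elements of $\Delta_k^\alpha x$. Put $dx=x_k^+-x_k^-$ when $\dim x=k+1$. Induction on composites gives
$$u_k^+-u_k^-=d[u]_{k+1}\qquad\text{if }\dim u\le k+1.\tag{1}$$

We use three standard facts.

* **(P1)** In a polygraph, two terms have the same value exactly when they are connected by applications, to subterms, of associativity, the unit laws, interchange, and evaluation of composites of constants (see [G]).
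* **(P2)** The generators of a polygraph are indecomposable: in any factorisation of a generator, one factor is a unit [M, Section 4, Proposition 8.3].
* **(P3)** Interchange and the unit laws give two normal forms. A $k$-dimensional cell of $C$ is a $\#_{k-1}$-composite of cells containing one $k$-generator each. If $v$ is a factor in an iterated composite $u$ with $\dim u\le k$, then
$$u=a_k\,\#_{k-1}\big(\cdots(a_1\,\#_0\,v\,\#_0\,b_1)\cdots\big)\,\#_{k-1}\,b_k,\qquad \dim a_j,\dim b_j\le j .$$

**Lemma 2.2.** If $(\mathrm{Mol}\,K)^*$ admits a polygraph structure, then it is a model of $K$ whose generators are the atoms.

*Proof.* Pull back weights along the canonical functor $(\mathrm{Mol}\,K)^*\to\mathrm{Mol}/K$. Each generator is a composite of atoms. By weights, none of these has larger dimension than the generator, so the generator is an atom by (P2). The weight of a $k$-atom is a sum of weights of $k$-generators, so every atom is a generator. The pulled-back weights therefore count generators, which gives the model condition. ∎

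## 3. The construction

Fix $n\ge2$ and $m\ge1$. Indices $i\in\{1,\dots,n\}$ are read modulo $n$. The input is a table of subsets
$$S_{c,i}\subseteq\{0,1\}\qquad(1\le c\le m,\ 1\le i\le n).$$
Write the faces of the $n$-cube as words $s\in\{0,1,*\}^n$. Row $c$ *forbids* $s$ if $s_i\in S_{c,i}$ for every $i$ with $s_i\ne *$. A face is *allowed* if no row forbids it. Faces of allowed faces are allowed.

We shall build a 3-dimensional complex for each $s$. The rows will correspond to concentric rings in a disc. If row $c$ forbids $s$, the 3-cells above ring $c$ will overlap cyclically, and so cannot be composed.

### 3.1 A disc

Divide a disc by $n$ rays and $m$ concentric circles, the last circle being its boundary. Let $r_{i,c}$ be the $c$-th edge of ray $i$, counted from the centre. Let $a_{i,c}$ be the arc of circle $c$ between rays $i-1$ and $i$, and let $h_{i,c}$ be the face just inside that arc.

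Direct ray $n$ inwards and the other rays outwards. Direct $a_{i,c}$ from ray $i-1$ to ray $i$ for $i<n$, and direct $a_{n,c}$ from ray $n$ to ray $n-1$. With $a_{i,0}$ the empty path, orient the faces by
$$\begin{aligned}
h_{1,c}&:\ a_{1,c}\Rightarrow r_{n,c}\,a_{1,c-1}\,r_{1,c},\\
h_{i,c}&:\ r_{i-1,c}\,a_{i,c}\Rightarrow a_{i,c-1}\,r_{i,c}\qquad(1<i<n),\\
h_{n,c}&:\ r_{n,c}\,a_{n,c-1}\,r_{n-1,c}\Rightarrow a_{n,c}.
\end{aligned}$$
Call this complex $E$, and let $H_i=\mathrm{cl}\{h_{i,1},\dots,h_{i,m}\}$.

In dimension 2 the four $\sqsubseteq$-conditions of a splitting are automatic, since they concern subpaths of paths. Gluing the $h_{i,c}$ successively along arcs shows that $H_i$ is constructible. Writing $\rho_i$ for the whole of ray $i$, we have
$$H_1:a_{1,m}\Rightarrow\rho_n\rho_1,\qquad H_i:\rho_{i-1}a_{i,m}\Rightarrow\rho_i\ \ (1<i<n),\qquad H_n:\rho_n\rho_{n-1}\Rightarrow a_{n,m}.$$
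Starting from $H_1$, glue each $H_i$ with $1<i<n$ along $\rho_{i-1}$, and finally glue $H_n$ along $\rho_n\rho_{n-1}$. This gives a merger tree for $E$ containing every $H_i$.

Each radial edge $r_{i,c}$ is an output of one face and an input of another. Insert a bigon $b_{i,c}$ between these two faces, doubling the edge. Call the result $D$. It contains a copy of each $H_i$, and $b_{i,c}$ lies between $h_{i,c}$ and $h_{i+1,c}$.

A *region* is the union of a *core*, which is some $\mathrm{cl}\{h_{i,c}\}$ or some $H_i$, with the closures of some bigons sharing an edge with the core. The interior of a region consists of its 2-cells and the edges lying in two of them. It contains no vertices, and it is upward closed in $D$.

**Lemma 3.1.** The complex $D$ and all regions are constructible 2-molecules. If $R\subseteq R'$, where $R$ is a region and $R'$ is a region or $D$, then $R\sqsubseteq R'$.

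*Proof.* Adding a bigon along one boundary edge of a constructible 2-molecule is a splitting, and it preserves the shape of the boundary. So regions are constructible, and the claim holds for regions with the same core.

In general, take the merger tree above for the core of $R'$, or for $E$ if $R'=D$. It contains the core of $R$. Assign each bigon of $R'$ to an adjacent cell $h_{i,c}$ of $R'$, choosing a cell of $R$ whenever the bigon lies in $R$. Replace each leaf by its union with its assigned bigons. This preserves the shapes of all boundaries and intersections in the tree, and so yields a merger tree for $R'$. That tree has a vertex $R''\supseteq R$ with the same core as $R$. Hence $R\sqsubseteq R''\sqsubseteq R'$. ∎

### 3.2 Gates

A *gate* is a symbol with an associated region, its *support*. Let $R_i$ be $H_i$ together with all $2m$ adjacent bigons. For $\sigma\in\{0,1\}$, the *block* $(i,\sigma)$ is the ordered list of gates
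$$f_i^\sigma,\ g_{i,1}^\sigma,\ \dots,\ g_{i,m}^\sigma$$
with supports
$$\begin{aligned}
R(f_i^\sigma)&=H_i\cup\mathrm{cl}\{b_{i,1},\dots,b_{i,m}\},\\
R(g_{i,c}^\sigma)&=\begin{cases}\mathrm{cl}\{b_{i-1,c},h_{i,c},b_{i,c}\}&\text{if }\sigma\in S_{c,i},\\ \mathrm{cl}\{b_{i-1,c},h_{i,c}\}&\text{otherwise.}\end{cases}
\end{aligned}$$
The block $(i,*)$ is a single gate $y_i$ with support $R_i$. In all three cases the supports cover $R_i$, and their interiors cover exactly the interior of $R_i$.

Fix $s\in\{0,1,*\}^n$, and take the gates of the blocks $(i,s_i)$. For $e\in D$, let $G_e$ be the set of these gates whose support has $e$ in its interior. Order $G_e$ linearly as follows. Within a block, use the listed order. The set $G_e$ meets two blocks only when $e=b_{i,c}$, and then we put block $i$ before block $i+1$. If $e'\le e$, then $G_{e'}$ is an ordered subset of $G_e$.

Call $s$ *acyclic* if the orders $G_e$ have a common linear extension.

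**Lemma 3.2.** Every acyclic face is allowed. Every allowed vertex or edge is acyclic.

*Proof.* Suppose row $c$ forbids $s$. Put $\gamma_i=y_i$ if $s_i=*$, and $\gamma_i=g_{i,c}^{s_i}$ otherwise. The support of $\gamma_i$ contains both $b_{i-1,c}$ and $b_{i,c}$. This gives a cycle $\gamma_1<\dots<\gamma_n<\gamma_1$.

Conversely, suppose $s$ has at most one star and the orders have a simple cycle. The gates $f_i^{s_i}$ come first in every order containing them, so they are not on the cycle. The remaining gates are comparable only through bigons. The bigon $b_{i,c}$ gives a relation between them only if $s_i=*$ or $s_i\in S_{c,i}$. That relation goes from $y_i$ or $g_{i,c}^{s_i}$ to $y_{i+1}$ or $g_{i+1,c}^{s_{i+1}}$.

The cycle therefore visits the blocks in cyclic order, and it can change row only at a gate $y_i$. It meets such a gate at most once, so it uses a single row. That row forbids $s$. ∎

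### 3.3 The complexes

Define an oriented graded poset $W_s$ with two kinds of elements.

* There is an element $(e,I)$ for each $e\in D$ and each initial segment $I$ of $G_e$. Its faces are the $(e',I\cap G_{e'})$ for $e'$ a face of $e$, with the signs of $D$.
* Each gate $\gamma$ is a 3-dimensional element. For each 2-cell $e$ of $R(\gamma)$, it has the input face $(e,\{\gamma'\in G_e:\gamma'<\gamma\})$ and the output face $(e,\{\gamma'\in G_e:\gamma'\le\gamma\})$.

The closure of $(e,I)$ is a copy of $\mathrm{cl}\{e\}$. The input and output of $\gamma$ are copies of $R(\gamma)$ that differ exactly over its interior. Hence $\mathrm{cl}\{\gamma\}\cong(R(\gamma)\Rightarrow R(\gamma))$, and $W_s$ is a constructible directed complex. It contains two copies of $D$,
$$D^-=\{(e,\varnothing)\},\qquad D^+=\{(e,G_e)\}.$$

Let $V_i^{s_i}$ be the closure of block $i$. To describe it, let $J_e$ consist of the gates of block $i-1$ in $G_e$ if $e$ lies in the closure of some $b_{i-1,c}$, and let $J_e$ be empty otherwise. Then $V_i^{s_i}$ consists of its gates and the *slices*
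$$\big\{\big(e,\ J_e\cup(G_e\cap\{\text{first $k$ gates of block }i\})\big):e\in R_i\big\}\cong R_i .$$
In particular, its shape depends only on $i$ and $s_i$.

**Lemma 3.3.** $V_i^\sigma$ is a constructible 3-molecule. Its input and output boundaries are its first and last slices.

*Proof.* This is clear for $\sigma=*$. Otherwise put $N_c=\mathrm{cl}\{f_i^\sigma,g^\sigma_{i,1},\dots,g^\sigma_{i,c}\}$. The supports of these gates have as union the region
$$L_c=R(f_i^\sigma)\cup\mathrm{cl}\{b_{i-1,1},\dots,b_{i-1,c}\}.$$
The boundaries $\partial^\pm N_c$ are the parts over $L_c$ of the slices before and after these gates.

The complex $N_0$ is an atom. For $c\ge1$, write $g=g_{i,c}^\sigma$. Then $N_{c-1}\cap\mathrm{cl}\{g\}=\partial^+N_{c-1}\cap\partial^-g$ is a copy of $L_{c-1}\cap R(g)$. This is the region obtained from $R(g)$ by omitting the bigon $b_{i-1,c}$. All four $\sqsubseteq$-conditions are inclusions of regions, so they hold by Lemma 3.1. By induction, $N_m=V_i^\sigma$ is constructible. ∎

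Let $Q\subseteq W_s$ consist of the pairs $(e,I)$ such that, for each block, $I$ contains all or none of that block's gates in $G_e$. This is a closed subset, and it is canonically independent of $s$. Moreover,
$$W_s=Q\cup\bigcup_iV_i^{s_i},\qquad Q\cap V_i^{s_i}=\partial V_i^{s_i}.$$
The subsets $\partial^\pm V_i^{s_i}$ of $Q$ do not depend on $s$, and the $V_i^{s_i}$ are pairwise disjoint outside $Q$.

**Definition.** Let $P$ be obtained from $Q$ by attaching:

* the 4-atoms $T_i=(V_i^0\Rightarrow V_i^1)$, with greatest elements $x_i$, along $\partial V_i^0=\partial V_i^1$;
* the 3-atom $B=(\langle D\rangle\Rightarrow D)$, with greatest element $\beta$, along $\partial^+B\cong D^-$.

By (F1), $P$ is a constructible directed complex. It has $O(nm)$ elements and can be computed from the table in polynomial time. Let $o$ be the 2-dimensional element of $\langle D\rangle$. Put $M_s=B\cup W_s$. For a vertex $s$, this is a closed subset of $P$.

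**Lemma 3.4.** If $s$ is an allowed vertex, then $M_s$ is a constructible 3-molecule with input $\langle D\rangle$ and output $D^+$. If the edge through $s$ in direction $i$ is allowed, then $V_i^{s_i}\sqsubseteq M_s$.

*Proof.* By Lemma 3.2, there is a common linear extension $\gamma_1,\gamma_2,\dots$ of the orders. Put
$$D_k=\{(e,G_e\cap\{\gamma_1,\dots,\gamma_k\}):e\in D\}\cong D .$$
The closure of $\gamma_k$ meets $B\cup\mathrm{cl}\{\gamma_1,\dots,\gamma_{k-1}\}$ exactly in $\partial^-\gamma_k$. This is the part of $D_{k-1}$ over $R(\gamma_k)$, and replacing it by $\partial^+\gamma_k$ gives $D_k$. By Lemmas 3.1 and 2.1, we can therefore stack the gates on $B$ one at a time.

For the second claim, take a linear extension for the edge and replace $y_i$ by the block $(i,s_i)$. This gives a linear extension for $s$ in which that block is consecutive. By Lemma 3.3 and $R_i\sqsubseteq D$, we can stack all of $V_i^{s_i}$ in one step. ∎

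Write $\mathbf 0=(0,\dots,0)$ and $\mathbf 1=(1,\dots,1)$. If $\mathbf 0$ is allowed, let $T_0=(\langle M_{\mathbf 0}\rangle\Rightarrow M_{\mathbf 0})$. Let $x_0$ be its greatest element and $y_0$ the greatest element of $\langle M_{\mathbf 0}\rangle$. Let $\widehat P$ be the union of $T_0$ and $P$ along $M_{\mathbf 0}$.

**Proposition 3.5.** Consider a directed path of allowed edges from an allowed vertex $s$ to $s'$, with directions $i_1,\dots,i_r$.

1. $M_s\cup T_{i_1}\cup\dots\cup T_{i_r}$ is a molecule with input $M_s$ and output $M_{s'}$. It has a decomposition into atoms with word $x_{i_1}\cdots x_{i_r}$.
2. If $s=\mathbf 0$, the unions $T_0\cup T_{i_1}\cup\dots\cup T_{i_l}$, for $0\le l\le r$, form a $\sqsubseteq$-chain of constructible 4-molecules.

In particular, if there is such a path from $\mathbf 0$ to $\mathbf 1$, then $P$ is a molecule and $\widehat P$ is a constructible molecule.

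*Proof.* Let $v\to v'$ be an allowed edge in direction $i$. Then $M_v\cap T_i=V_i^0\sqsubseteq M_v$. By (F3), $M_v\cup T_i$ is a molecule, and its 3-boundaries are $M_v$ and $M_{v'}$. Along the path, each such molecule meets the union of its predecessors exactly in its input. Their $\#_3$-composite proves part 1. Part 2 follows from Lemmas 3.4 and 2.1. ∎

## 4. The possible orders of composition

In this section $K$ is a regular directed complex containing $P$, whose elements of dimension at most 3 are those of $P$ and possibly $y_0$. The ω-category $C$ is $\mathrm{Mol}/K$ or any model of $K$. We consider terms whose letters are among $x_0,\dots,x_n$.

We use a Petri net. Its *places* are the 2-dimensional elements of $P$. Its *transitions* are the 3-dimensional elements of $P$ together with $y_0,\dots,y_n$. A transition consumes its input faces and produces its output faces. In particular, $y_0$ consumes $o$ and produces $[D^+]$, where square brackets around a complex denote the sum of its top-dimensional elements.

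A *run* starts from an $\mathbb N$-linear combination of places and applies a sequence of transitions, each consuming only what is present. Its *content* is the sum of its transitions. A run is *complete* if it goes from $o$ to $[D^+]$.

**Lemma 4.1.** The content of a complete run is either $y_0$, or $[M_s]$ for an allowed face $s$.

*Proof.* Nothing produces $o$, and only $\beta$ and $y_0$ consume it. So exactly one of these two occurs, and it occurs once.

For $\sigma\in\{0,1\}$, the place $(h_{i,c},\{f_i^\sigma\})$ is produced only by $f_i^\sigma$ and consumed only by $g_{i,c}^\sigma$. Hence all gates of block $(i,\sigma)$ occur with the same multiplicity $\lambda_i^\sigma$. Let $\lambda_i^*$ be the multiplicity of $y_i$. Counting at the place $(h_{i,1},\varnothing)$ shows that $\lambda_i^0+\lambda_i^1+\lambda_i^*$ equals the multiplicity of $\beta$. So the content is $y_0$, or $[M_s]$ for some face $s$.

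In the second case, suppose $\gamma'$ immediately follows $\gamma$ in $G_e$, for a 2-cell $e$. Then $\gamma'$ consumes a place which, in this run, only $\gamma$ produces. So the order of the run extends every $G_e$. By Lemma 3.2, $s$ is allowed. ∎

A *run for* a cell or term $u$ is a run from $u_2^-$ to $u_2^+$. Three rules follow from the definitions.

* For $j\le2$, a run for $u$ followed by a run for $v$ is a run for $u\,\#_j\,v$. Indeed, the endpoints match if $j=2$, and they add if $j<2$.
* A run for $u$, or a run for $v$, is a run for $u\,\#_3\,v$.
* The single transition $y_i$ is a run for $x_i$.

By the first rule, every cell $u$ of dimension at most 3 has a run of content $[u]_3$. Hence every term $t$ has runs of contents $t_3^-$ and $t_3^+$.

**Lemma 4.2.** Let $t$ be a term with word $x_{i_1}\cdots x_{i_r}$, and put $\mu_l=t_3^-+dx_{i_1}+\dots+dx_{i_l}$.

1. For $1\le l\le r$, there is a run for $t$ that uses $y_{i_l}$ and has content $\mu_{l-1}-(x_{i_l})_3^-+y_{i_l}$.
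2. Suppose $t$ has a subterm $t'\,\#_j\,t''$ with $j\le2$, where both $t'$ and $t''$ contain letters. Then some run for $t$ uses transitions from $\{y_0,\dots,y_n\}$ at least twice.

*Proof.* For part 1, induct on $t$. The claim is clear for a letter and vacuous for a constant. Let $t=t'\,\#_j\,t''$, and take the run supplied by the factor containing the $l$-th letter.

If $j=3$, this run works, using (1) when the letter is in $t''$. If $j\le2$ and the letter is in $t'$, append a run for $t''$ of content $(t'')_3^-$. If $j\le2$ and the letter is in $t''$, prepend a run for $t'$ of content $(t')_3^+$. Additivity and (1) give the stated content.

For part 2, concatenate the runs that part 1 supplies for $t'$ and $t''$. Then extend to a run for $t$ by the first two rules. ∎

**Proposition 4.3.** Let $t$ be a term with $t_2^-=o$ and $t_2^+=[D^+]$.

1. If $t_3^-=[M_s]$ for a vertex $s$, then the word of $t$ lists the directions of a path of allowed edges from $s$.
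2. If $t_3^-=y_0$, then the word is empty, or is $x_0$ followed by the word of such a path from $\mathbf 0$.
3. Suppose that $C$ is a model, and that every face with at least two stars is forbidden. Then every term with the same value as $t$ has the same word.

*Proof.* Every run for $t$ is complete. Suppose $\mu_{l-1}=[M_v]$ for a vertex $v$, and put $i=i_l$. Lemma 4.2 gives a run that uses $y_i$ and has content $[M_v]-(x_i)_3^-+y_i$.

If $i=0$, this content is $[M_v]$, which does not contain $y_0$. So $i\ge1$. Nonnegativity forces $v_i=0$. The content is then $[M_{v^*}]$, where $v^*$ is the edge from $v$ in direction $i$. This edge is allowed by Lemma 4.1, and $\mu_l=[M_{v'}]$ for its other endpoint $v'$. Induction proves part 1.

If $\mu_0=y_0$, nonnegativity forces $i_1=0$, and then $\mu_1=[M_{\mathbf 0}]$. The same induction proves part 2.

For part 3, terms with the same value have the same boundaries and the same letters. Among the moves in (P1), only interchange,
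$$(t_1\,\#_k\,t_2)\,\#_j\,(t_3\,\#_k\,t_4)=(t_1\,\#_j\,t_3)\,\#_k\,(t_2\,\#_j\,t_4)\qquad(j<k\le3),$$
can change the word, and only if both $t_2$ and $t_3$ contain letters. In that case the left side is a subterm as in Lemma 4.2(2). But by Lemma 4.1 and the hypothesis, a complete run uses $\{y_0,\dots,y_n\}$ at most once. So no move changes the word. ∎

**Proof of Theorem B.** For each face $v$ of the cube that is not a vertex or edge of $\Gamma$, take a row $c$ with $S_{c,i}=\{v_i\}$ if $v_i\ne*$, and $S_{c,i}=\varnothing$ otherwise. This row forbids exactly the faces containing $v$. So the allowed faces are precisely the vertices and edges of $\Gamma$. Now apply Propositions 3.5 and 4.3. ∎

## 5. Proof of Theorem A

**Part 1.** Molecules of dimension at most 3 are split [HK24]. In an atom of dimension at most 4, every molecule is the atom itself or has dimension at most 3, so all its molecules are split. A directed complex whose molecules are all split is freely generating ([S]; see [H, Proposition 6.14]).

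By [H, Theorem 6.9], $X_\omega$ is a polygraph on the cells of $X$, and each map $A_\omega\to X_\omega$ preserves generators. It is a model because each $A_\omega$ is one, by Lemma 2.2.

**Part 2.** Take $n=2$, $m=1$ and $S_{1,1}=S_{1,2}=\varnothing$. Only the square $(*,*)$ is forbidden. By Proposition 3.5, $\widehat P$ is a constructible 4-molecule, and $P$ has decompositions with words $x_1x_2$ and $x_2x_1$.

Let $K$ be $\widehat P$ or the 5-atom $A=(\widehat P\Rightarrow\langle\widehat P\rangle)$. The two decompositions have the same value in $(\mathrm{Mol}\,K)^*$. If this ω-category were a polygraph, it would be a model by Lemma 2.2, contradicting Proposition 4.3(3). Finally, $A_\omega=(\mathrm{Mol}\,A)^*$.

**Part 3.** Let $A$ be a constructible 5-atom. By part 1, $(\partial A)_\omega$ is a polygraph. Its 3-skeleton is $(\mathrm{Mol}\,A_{\le3})^*$, by [H, Proposition 6.8] applied to the freely generating complex $A_{\le3}$.

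Composability of 4-cells depends only on their 3-boundaries. So any decomposition of $\partial^\alpha A$ into atoms defines a 4-cell of $(\partial A)_\omega$, and the cells obtained for $\alpha=\pm$ are parallel. Fix one such pair for each $A$.

Given $X$ of dimension at most 5, attach to $(X_{\le4})_\omega$ one 5-generator for each 5-cell $A\to X$, along the images of the chosen pair. The result is a model of $X$. It is functorial because the choices depend only on shapes.

**Part 4.** Keep the table of part 2. Put $U_i=T_0\cup T_i$ for $i=1,2$. These are constructible 4-molecules with
$$T_0\sqsubseteq U_i,\qquad U_1\cap U_2=T_0,\qquad U_1\cup U_2=\widehat P .$$
Let $u_i$ be the greatest element of $\langle U_i\rangle$. Attach to $\widehat P$ two 5-atoms, with greatest elements
$$p:\langle U_1\rangle\Rightarrow U_1,\qquad q:U_2\Rightarrow\langle U_2\rangle,$$
and call the result $Y$. Then
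$$\partial^-Y=\langle U_1\rangle\cup T_2,\qquad \partial^+Y=\langle U_2\rangle\cup T_1 .$$
By Lemma 3.4, $\langle U_1\rangle\cap T_2=V_2^0\sqsubseteq M_{(1,0)}=\partial^+\langle U_1\rangle$. By Lemma 2.1, $\partial^-Y$ is constructible and $\partial^-p\sqsubseteq\partial^-Y$. In the same way, $\partial^+Y$ is constructible and $\partial^+q\sqsubseteq\partial^+Y$. The two atoms meet in $T_0$, a constructible submolecule of both $\partial^+p$ and $\partial^-q$. So $Y$ is a constructible 5-molecule.

Suppose the 6-atom $Y\Rightarrow\langle Y\rangle$ has a model, and let $z$ be the input 5-cell of its top generator. Then
$$[z]_5=p+q,\qquad z_4^-=u_1+x_2,\qquad z_3^-=y_0,\qquad z_2^-=o,\qquad z_2^+=[D^+].$$
By (P3), $z=z'\,\#_4\,z''$ with one 5-generator in each factor. If $z'$ contained $q$, then by (1) the coefficient of $x_0$ in $(z')_4^+$ would be $-1$. So $z'$ contains $p$ and $z''$ contains $q$.

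Consider the 4-cell $w=\partial_4^+z'=\partial_4^-z''$, of weight $x_0+x_1+x_2$. Taking boundaries in the normal form (P3) shows that both $\partial_4^+p$ and $\partial_4^-q$ are factors of $w$. Their weights are $x_0+x_1$ and $x_0+x_2$. So $w$ is the value of a term in whose word $x_0,x_1$ are adjacent, and of a term in whose word $x_0,x_2$ are adjacent.

Both words begin with $x_0$, by Proposition 4.3(2). They are therefore $x_0x_1x_2$ and $x_0x_2x_1$, contradicting Proposition 4.3(3). ∎

## 6. Proof of Theorem C

Chanavat [C25] calls $C$ *stricter* if, for each finite regular directed complex $K$, every compatible family of functors $\mathrm{Mol}/\mathrm{cl}\{x\}\to C$, for $x\in K$, extends to $\mathrm{Mol}/K$. She proves that $\mathrm{Mol}/K$ is stricter, and that it is freely generated by its atoms among stricter ω-categories. Thus stricter 4-categories satisfy all pasting laws.

Conversely, let $C$ be a strict 4-category satisfying all pasting laws. A compatible family gives a functor on $F(K_{\le4})$, and hence a functor $\phi$ on $\mathrm{Mol}/K_{\le4}$. The equation $\phi(\partial_4^-u)=\phi(\partial_4^+u)$ holds for every atom $u$, because $C$ is a 4-category, and it is preserved by composition. So $u\mapsto\phi(\partial_4^-u)$ extends the family. Hence the pasting laws axiomatise stricter 4-categories.

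**Construction of $C_n$.** Apply Theorem B to the union $\Gamma$ of the two paths from $\mathbf 0$ to $\mathbf 1$ with words
$$w_+=x_1x_2\cdots x_n,\qquad w_-=x_n\cdots x_2x_1 .$$
These share only their endpoints, so they are the only paths from $\mathbf 0$ to $\mathbf 1$ in $\Gamma$.

Let $\pi:F(P)\to\mathrm{Mol}/P$ be the canonical functor. Call a cell *total* if $\pi$ sends it to the whole molecule $P$. By Theorem B, a total cell has a well-defined word, equal to $w_+$ or $w_-$, and both words occur.

A *context* $\kappa[-]$ is a term with one hole. Put $u\approx v$ if $\pi u=\pi v$ and, whenever $\kappa[u]$ is total, $\kappa[u]$ and $\kappa[v]$ have the same word. Here $\kappa[v]$ is defined and total, because $\pi$ is bijective in dimensions at most 3. Contexts compose, so $\approx$ is a congruence. Let $C_n=F(P)/{\approx}$.

Total cells with different words remain distinct in $C_n$. So $C_n$ fails the pasting law of $P$.

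**The smaller laws hold.** Let $K$ have fewer than $n$ four-dimensional elements, and let $\phi:F(K)\to C_n$ be a functor. Let $t,t'$ be terms with the same value in $\mathrm{Mol}/K$. They have the same letters with the same multiplicities.

For each 4-dimensional $x\in K$, choose a term $t_x$ of $F(P)$ representing $\phi(x)$. Substitute these for the letters of $t,t'$, and apply $\phi$ to the constants. We obtain terms $\bar t,\bar t'$ representing $\phi(t),\phi(t')$. Since $\mathrm{Mol}/P$ satisfies the pasting law of $K$, we have $\pi\bar t=\pi\bar t'$.

Suppose that $\kappa[\bar t]$ and $\kappa[\bar t']$ are total, with words $w_+$ and $w_-$ in some order. These words have different first letters and different last letters, so $\kappa$ contains no letters. For each letter $x$ of $t$, the word of $t_x$ is a contiguous subword of both $w_+$ and $w_-$, so it has length at most one. The $n$ distinct letters of $w_+$ therefore come from $n$ distinct 4-dimensional elements of $K$, a contradiction. Hence $\bar t\approx\bar t'$, and $C_n$ satisfies the law of $K$.

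**No finite axiomatisation.** Since $F(K)$ is a finite polygraph, a functor out of it is a finite tuple of cells satisfying finitely many equations. So each pasting law is a set of first-order sentences, one for each pair of terms with the same value in $\mathrm{Mol}/K$.

If finitely many sentences axiomatised stricter 4-categories, then by compactness they would follow from the strict axioms and finitely many pasting laws. For large $n$, the category $C_n$ satisfies those laws and is not stricter. ∎

## 7. Proof of Theorem D

**Membership in NP.** A certificate that a closed subset is a molecule is a tree of pastings whose leaves are atoms. Its nodes are subsets, and each node can be checked in polynomial time by computing boundaries.

By (P3), a $k$-dimensional molecule with at most $N$ elements is a composite of at most $N$ atoms, each whiskered by at most $2k$ molecules of lower dimension. By induction it has a tree with $O(N^k)$ nodes, for $k\le4$. If $V$ is a submolecule of $U$, then (P3) expresses $U$ as $V$ whiskered by eight molecules, and we give a tree for each of these.

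**Hardness of problem 2.** Let $\varphi$ be a CNF formula with no tautological clause, in variables $s_4,\dots,s_n$. A partial assignment to $s_1,\dots,s_n$ defines a row: put $S_{c,i}=\{\sigma\}$ if $s_i$ is assigned $\sigma$, and $S_{c,i}=\{0,1\}$ if $s_i$ is unassigned. Use the following rows:

* the assignment $(s_2,s_3)=(0,1)$;
* for each clause, the assignment that sets $(s_1,s_2,s_3)=(1,1,0)$ and makes all literals of the clause false.

Every $S_{c,i}$ is nonempty, so an edge is allowed exactly when both its endpoints are. The path from $\mathbf 0$ with directions $2,3,\dots,n,1$ is allowed. So is the edge from $\mathbf 0$ in direction 1. By Proposition 3.5,
$$U=\widehat P\qquad\text{and}\qquad V=T_0\cup T_1$$
are constructible 4-molecules. They can be computed in polynomial time.

Suppose $\varphi$ has a satisfying assignment. Starting at $\mathbf 0$, raise coordinate 1, then the true variables, then coordinates 2 and 3, and then the remaining coordinates. This path is allowed, so $V\sqsubseteq U$ by Proposition 3.5. By (F3), $V$ is a submolecule of $U$.

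Conversely, suppose $V$ is a submolecule of $U$. Then some term for $U$ in $\mathrm{Mol}/U$ has a subterm for $V$, so $x_0,x_1$ are adjacent in its word. By Proposition 4.3(2), there is an allowed path from $\mathbf 0$ to $\mathbf 1$ that starts in direction 1. The first row forces this path to raise coordinate 2 before coordinate 3. It therefore visits a vertex with $(s_1,s_2,s_3)=(1,1,0)$. That vertex is allowed, so it satisfies every clause.

For subdiagram matching, give the elements of $U$ distinct labels, and restrict the labelling to $V$. The inclusion is then the only candidate match.

**Hardness of problem 1.** Delete coordinate 1 from the table. By the same reasoning, an allowed path from $\mathbf 0$ to $\mathbf 1$ exists exactly when $\varphi$ is satisfiable. If there is such a path, then $P$ is a molecule by Proposition 3.5.

Conversely, by construction the elements of $\Delta_2^-P$, $\Delta_2^+P$ and $\Delta_3^-P$ sum to $o$, $[D^+]$ and $[M_{\mathbf 0}]$ respectively. If $P$ is a molecule, Proposition 4.3(1) applied to a term for $P$ gives such a path. ∎

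**Remark.** An unsatisfiable $\varphi$ gives constructible 4-molecules $V\subseteq U$ with $V\not\sqsubseteq U$. This proves [H, Conjecture 2.21].
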